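\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.0cm]{geometry}
\usepackage{times}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{indentfirst}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sfe}{{S^{n-1}}}
\newcommand{\eq}{{S^{n-2}}}
\newcommand{\Lip}{\textnormal{Lip}(\sfe)}
\newcommand{\Lipeq}{\textnormal{Lip}(\eq)}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}

\begin{document}

\title{A direct proof of the characterisation of\\ dot product invariant valuations on $\Lip$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Colesanti, Pagnini, Tradacete and Villanueva determined all continuous, rotation invariant and dot product invariant valuations on the Lipschitz functions on the sphere. We give a short proof of their theorem, by induction on the dimension, which uses no result about convex bodies.

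\tableofcontents

\section{Introduction}

A set function $\nu$ is called a \emph{valuation} when it obeys the inclusion--exclusion rule $\nu(A\cup B)+\nu(A\cap B)=\nu(A)+\nu(B)$. The model for classification results in this subject is Hadwiger's theorem, according to which the intrinsic volumes $V_0,\dots,V_n$ span the continuous and rigid motion invariant valuations on convex bodies of $\R^n$ (see \cite[Chapter 6]{Schneider}).

On a lattice of real functions, the pointwise maximum $\vee$ and minimum $\wedge$ take the place of union and intersection, and a valuation is a real functional $\mu$ satisfying
\begin{equation}\label{valuation}
\mu(u\vee v)+\mu(u\wedge v)=\mu(u)+\mu(v)
\end{equation}
for all $u$ and $v$. A survey is given in \cite{Ludwig}. On the spaces $L^p(\sfe)$ and $C(\sfe)$, the continuous and rotation invariant valuations are integrals of a function of $u$; this is the outcome of work by Klain \cite{Klain-star}, Tsang \cite{Tsang}, Villanueva \cite{Villanueva}, and Tradacete and Villanueva \cite{TV}. On the space $\Lip$ of Lipschitz functions the gradient may appear as well. For valuations which are also \emph{dot product invariant}, that is, unaffected by adding a linear function to $u$, the following description was obtained in \cite[Theorem 1.2]{CPTV}. The definitions are recalled in section \ref{sec prelim}.

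\begin{thm}[{\bf Colesanti, Pagnini, Tradacete, Villanueva}]\label{main}
Let $n\ge2$. The continuous, rotation invariant and dot product invariant valuations on $\Lip$ are exactly the functionals
\begin{equation}\label{formula}
\mu(u)=c_0+c_1\int_\sfe u\,dH^{n-1}+c_2\int_\sfe\left[(n-1)u^2-\|\nabla u\|^2\right]dH^{n-1},
\end{equation}
where $c_0,c_1,c_2\in\R$.
\end{thm}

The proof in \cite{CPTV} passes through convex bodies. Lipschitz functions are approximated by smooth ones and these by piecewise linear ones, which are written as minima of support functions. McMullen's homogeneous decomposition is then transferred to $\Lip$, Hadwiger's theorem is applied, and $V_3,\dots,V_n$ are ruled out by a construction with many disjoint spikes. We know of no other proof. In later work, the same authors studied the circle without dot product invariance \cite{CPTV2}. Colesanti, Knoerr and Pagnini \cite{CKP} excluded the degrees of homogeneity above two without rotation invariance, by means of Alesker's irreducibility theorem.

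Our purpose is to prove Theorem \ref{main} directly, without the theorems of Hadwiger and McMullen, piecewise linear approximation or the spike construction. The starting point is that $|x_n|$ is linear on each of two hemispheres. Because of this, the increment
$$
\mu(u+|x_n|)-\mu(u)
$$
depends only on the restriction of $u$ to the equator $\eq$. It defines a valuation on $\Lipeq$, the \emph{trace} of $\mu$, to which the theorem in one dimension less applies. The equator is a null set, so the trace has a stronger continuity property than $\mu$, and this forbids a gradient term. Only two coefficients remain in the trace. They account for $c_1$ and $c_2$, while a valuation with zero trace is constant.

Several ideas are borrowed. The general plan (induct on the dimension, subtract the known examples, and use the density of the span of the functions $|\langle\cdot,y\rangle|$ among even functions) is that of Klain's proof of Hadwiger's theorem \cite{Klain}. The density statement is classical for the uniform norm \cite[Section 3.5]{Schneider}; we prove the version we need with standard tools and claim no novelty for it. The trace is a functional counterpart of the formula $V_k(K+[0,te_n])=V_k(K)+tV_{k-1}(K|e_n^\perp)$, $t\ge0$, for a convex body $K$ and its projection $K|e_n^\perp$. Additivity on disjointly supported functions is used in \cite{CPTV}, and truncated McShane extensions and thin bands are used in \cite{CPTV2}. The ingredient that we have not found in the literature is Proposition \ref{trace}, which makes the induction possible.

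Section \ref{sec prelim} fixes the notation. In section \ref{sec approx} we show that a valuation unaffected by adding multiples of $|x_n|$ is constant. The trace is constructed in section \ref{sec trace}, and the induction is carried out in section \ref{sec char}.

\section{Preliminaries}\label{sec prelim}

\subsection{Basic notions}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $\R^n$, and $H^{n-1}$ for the Hausdorff measure on the unit sphere $\sfe$. For $u\in\Lip$, the Lipschitz constant is $L(u)$, and $\nabla u$ is the spherical gradient, which exists a.e.\ by Rademacher's theorem. To start the induction we allow $n=1$. In that case $S^0=\{\pm1\}$, $H^0$ is the counting measure and $\nabla u=0$.

Two kinds of convergence will occur. Suppose that $u_i,u\in\Lip$ and that $u_i\to u$ uniformly. We say that
\begin{itemize}
\item $u_i$ \emph{$\tau$-converges} to $u$ if $\nabla u_i\to\nabla u$ a.e.\ and $\|\nabla u_i\|\le C$ a.e., with $C$ independent of $i$;
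\item $u_i$ \emph{$b$-converges} to $u$ if $\sup_iL(u_i)<\infty$.
\end{itemize}
For $n\ge2$ we have $\operatorname{ess\,sup}\|\nabla u\|\le L(u)\le\frac\pi2\operatorname{ess\,sup}\|\nabla u\|$, so $\tau$-convergence implies $b$-convergence. For $n=1$ both are the usual convergence in $\R^2$.

As in \cite{CPTV}, a functional $\mu\colon\Lip\to\R$ is \emph{continuous} if $\mu(u_i)\to\mu(u)$ whenever $u_i$ $\tau$-converges to $u$; this is the same as continuity for the topology induced by $\tau$-convergence. It is \emph{rotation invariant} if $\mu(u\circ\varphi)=\mu(u)$ for all $u$ and all $\varphi$ in the orthogonal group $\mathbf O(n)$, and \emph{dot product invariant} if $\mu(u+\langle\cdot,y\rangle)=\mu(u)$ for all $u$ and all $y\in\R^n$. We denote by $\V_n$ the vector space of valuations on $\Lip$ with these three properties. We call $\mu$ \emph{$b$-continuous} if $\mu(u_i)\to\mu(u)$ whenever $u_i$ $b$-converges to $u$; this implies continuity.

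Finally, we set
$$
I_n(u)=\int_\sfe u\,dH^{n-1},\qquad Q_n(u)=\int_\sfe\left[(n-1)u^2-\|\nabla u\|^2\right]dH^{n-1},
$$
$$
h(x)=|x_n|,\qquad m=I_n(h)>0.
$$
Note that $Q_1=0$. For $n\ge2$ we identify $\eq$ with the equator $\{x\in\sfe:x_n=0\}$.

\subsection{The lemmas of McShane and Mazur}

We use three elementary properties of $u,v\in\Lip$ (see \cite{EG}). The constants $L(u\vee v)$ and $L(u\wedge v)$ are at most $\max\{L(u),L(v)\}$. We have $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$. For every smooth tangent vector field $X$,
\begin{equation}\label{parts}
\int_\sfe\langle\nabla u,X\rangle\,dH^{n-1}=-\int_\sfe u\operatorname{div}X\,dH^{n-1}.
\end{equation}
Beyond these, only the following two textbook results are needed.

\begin{lem}[McShane, \cite{McShane}]\label{McShane}
A real Lipschitz function on a subset of $\R^n$ has an extension to $\R^n$ with the same Lipschitz constant.
\end{lem}

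\begin{lem}[Mazur, {\cite[Corollary 3.8]{Brezis}}]\label{Mazur}
If $f_i\to f$ weakly in a Hilbert space, then there are finite convex combinations $g_i$ of $f_i,f_{i+1},\dots$ such that $g_i\to f$ in norm.
\end{lem}

\subsection{Two remarks}

The first remark says that valuations are local.

\begin{lem}\label{local}
Let $\mu$ be a valuation on $\Lip$, and let $u,v,w\in\Lip$ with $vw=0$. Then
$$
\mu(u+w+v)-\mu(u+w)=\mu(u+v)-\mu(u).
$$
\end{lem}

\begin{proof}
At each point $v$ or $w$ vanishes, so the unordered pairs $\{u+w+v,\,u\}$ and $\{u+v,\,u+w\}$ take the same values there. They therefore have the same maximum and the same minimum, and \eqref{valuation} applies.
\end{proof}

The second is the familiar failure of weak continuity of the Dirichlet integral.

\begin{lem}\label{not b}
If $n\ge2$, then $Q_n$ is not $b$-continuous.
\end{lem}

\begin{proof}
The functions $u_i(x)=\operatorname{dist}(x_1,\frac1i\mathbb Z)$ $b$-converge to $0$, and $\|\nabla u_i(x)\|^2=1-x_1^2$ a.e. Hence $Q_n(u_i)\to-\int_\sfe(1-x_1^2)\,dH^{n-1}<0=Q_n(0)$.
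\end{proof}

\section{Approximation}\label{sec approx}

Throughout this section $n\ge2$. We prove the following uniqueness statement.

\begin{prop}\label{unique}
Let $\mu\in\V_n$. If $\mu(u+th)=\mu(u)$ for all $u\in\Lip$ and $t\in\R$, then $\mu$ is constant.
\end{prop}

The proof rests on two lemmas about a linear subspace $W\subseteq\Lip$ which is \emph{$\tau$-closed}, meaning that it contains the limits of its $\tau$-convergent sequences. The first of them spares us all further computations with gradients.

\begin{lem}\label{closed}
A $\tau$-closed subspace $W$ contains the limits of its $b$-convergent sequences.
\end{lem}

\begin{proof}
Let $u_i\in W$ $b$-converge to $u$. The fields $\nabla u_i$ are bounded in $L^2$, and by \eqref{parts} they converge weakly to $\nabla u$. Lemma \ref{Mazur} gives convex combinations $v_i\in W$ of $u_i,u_{i+1},\dots$ such that $\nabla v_i\to\nabla u$ in $L^2$, and hence a.e.\ along a subsequence. Since $v_i$ still $b$-converges to $u$, this subsequence $\tau$-converges to $u$.
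\end{proof}

\begin{lem}\label{even}
If a $\tau$-closed subspace $W$ contains $|\langle\cdot,y\rangle|$ for every $y\in\R^n$, then it contains every even function in $\Lip$.
\end{lem}

\begin{proof}
If $f$ is Lipschitz on $\sfe\times\sfe$ and $f(\cdot,z)\in W$ for all $z$, then $\int_\sfe f(\cdot,z)\,dH^{n-1}(z)\in W$, by Lemma \ref{closed} applied to Riemann sums. In particular, for every symmetric matrix $A$, the function
$$
x\mapsto\|Ax\|=\frac1m\int_\sfe|\langle x,Az\rangle|\,dH^{n-1}(z)
$$
lies in $W$. Fix $y\in\sfe$. Taking $A=(\mathrm{Id}+tyy^T)^{1/2}$ with $|t|<1$, we find that $W$ contains
$$
\sqrt{1+t\langle\cdot,y\rangle^2}=\sum_{k=0}^\infty\binom{1/2}{k}t^k\langle\cdot,y\rangle^{2k}.
$$
This power series in $t$ converges in the Banach space $C^1(\sfe)$, of which $W\cap C^1(\sfe)$ is a closed subspace. Its coefficients therefore lie in $W$ (inductively, subtract the first $k$ terms, divide by $t^k$ and let $t\to0$). None of the binomial coefficients is zero, so $\langle\cdot,y\rangle^{2k}\in W$ for all $k\ge0$.

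Now let $u\in\Lip$ be even. By what we have shown, $W$ contains
$$
u_k(x)=\gamma_k\int_\sfe u(y)\langle x,y\rangle^{2k}\,dH^{n-1}(y),\qquad\mbox{where}\quad\gamma_k^{-1}=\int_\sfe y_n^{2k}\,dH^{n-1}(y).
$$
The probability densities $\gamma_k\langle x,\cdot\rangle^{2k}$ concentrate at $\pm x$, at a rate independent of $x$. As $u$ is even, $u_k\to u$ uniformly. Given $x,x'\in\sfe$, let $\varphi$ be the rotation in a $2$-plane through $0,x,x'$ which takes $x$ to $x'$ and fixes the orthogonal complement. Then $\|\varphi y-y\|\le\|x'-x\|$ for all $y\in\sfe$, so
$$
|u_k(x')-u_k(x)|=\gamma_k\left|\int_\sfe[u(\varphi y)-u(y)]\langle x,y\rangle^{2k}\,dH^{n-1}(y)\right|\le L(u)\|x'-x\|.
$$
Thus $u_k$ $b$-converges to $u$, and $u\in W$ by Lemma \ref{closed}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
The set
$$
W=\{v\in\Lip:\ \mu(u+tv)=\mu(u)\mbox{ for all }u\in\Lip,\ t\in\R\}
$$
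is a linear subspace, and it is $\tau$-closed because $\mu$ is continuous. It contains $h$, and hence every $|\langle\cdot,y\rangle|$, by rotation invariance. Lemma \ref{even} now gives $\mu(v)=\mu(0)$ for all even $v$.

For arbitrary $u\in\Lip$, put $\check u(x)=u(-x)$. The functions $u\vee\check u$ and $u\wedge\check u$ are even, and $-\mathrm{Id}\in\mathbf O(n)$, so
\[
2\mu(u)=\mu(u)+\mu(\check u)=\mu(u\vee\check u)+\mu(u\wedge\check u)=2\mu(0).\qedhere
\]
\end{proof}

\section{The trace of a valuation on the equator}\label{sec trace}

The next result lowers the dimension by one and improves the continuity at the same time.

\begin{prop}\label{trace}
Let $n\ge2$ and $\mu\in\V_n$. There is a $b$-continuous valuation $T\mu\in\V_{n-1}$ such that
\begin{equation}\label{trace formula}
\mu(u+th)-\mu(u)=t\,T\mu(u|_\eq)
\end{equation}
for all $u\in\Lip$ and $t\in\R$.
\end{prop}

\begin{proof}
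Write $D_t(u)=\mu(u+th)-\mu(u)$. We first show that $D_t(u)$ depends only on $u|_\eq$. Let $w\in\Lip$ vanish on the equator. Then $w=w_1+w_2$, where $w_1$ vanishes on $\{x_n\le0\}$ and $w_2$ vanishes on $\{x_n\ge0\}$. Both are Lipschitz, since every arc from one hemisphere to the other meets the equator. The function $v=t(h-x_n)$ differs from $th$ by a linear function, and $vw_1=0$. By dot product invariance and Lemma \ref{local},
$$
D_t(u+w_1)=\mu(u+w_1+v)-\mu(u+w_1)=\mu(u+v)-\mu(u)=D_t(u).
$$
The same argument with $v=t(h+x_n)$ gives $D_t(u+w_1+w_2)=D_t(u+w_1)$. Hence $D_t(u+w)=D_t(u)$, as claimed.

In particular, since $h$ itself vanishes on the equator,
$$
D_{s+t}(u)=D_s(u)+D_t(u+sh)=D_s(u)+D_t(u).
$$
As $D_t(u)$ is continuous in $t$, it follows that $D_t(u)=tD_1(u)$. For $g\in\Lipeq$ we define $T\mu(g)=D_1(u)$, where $u\in\Lip$ is any extension of $g$; one exists by Lemma \ref{McShane}. This gives \eqref{trace formula}.

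Adding $h$ commutes with $\vee$ and $\wedge$, so $D_1$ is a valuation. It is continuous, dot product invariant, and invariant under the orthogonal maps which preserve the coordinate $x_n$. Restriction to the equator also commutes with $\vee$ and $\wedge$, and linear functions and orthogonal maps of $\R^{n-1}$ extend to $\R^n$. Hence $T\mu$ is a rotation invariant and dot product invariant valuation.

It remains to prove $b$-continuity. Let $g_i$ $b$-converge to $g$ in $\Lipeq$, and put $\varepsilon_i=\|g_i-g\|_\infty$. Choose a Lipschitz extension $u$ of $g$, and extensions $z_i$ of $g_i-g$ with $L(z_i)=L(g_i-g)$. We confine $z_i$ to a thin band by setting
$$
\rho_i=(\varepsilon_i-h)\vee0,\qquad w_i=(z_i\wedge\rho_i)\vee(-\rho_i).
$$
On the equator $\rho_i=\varepsilon_i$, so $w_i=g_i-g$ there. Moreover $|w_i|\le\varepsilon_i$, $L(w_i)\le\max\{L(z_i),1\}$, and $w_i=0$ on the open set $\{h>\varepsilon_i\}$. Thus $\nabla w_i\to0$ off the equator, and $w_i$ $\tau$-converges to $0$. Consequently
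\[
T\mu(g_i)=D_1(u+w_i)\longrightarrow D_1(u)=T\mu(g).\qedhere
\]
\end{proof}

\section{Proof of the characterisation}\label{sec char}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $\V_n$ is spanned by $1$, $I_n$ and $Q_n$, for every $n\ge1$.

Let us check first that these functionals belong to $\V_n$. Since $\nabla u=\nabla v$ a.e.\ on $\{u=v\}$, at almost every point the pairs $(u\vee v,\nabla(u\vee v))$ and $(u\wedge v,\nabla(u\wedge v))$ are $(u,\nabla u)$ and $(v,\nabla v)$ in some order. This gives \eqref{valuation}. Continuity follows from dominated convergence, and rotation invariance from a change of variables. A linear function $l$ satisfies $I_n(l)=0$ and $\operatorname{div}\nabla l=-(n-1)l$ on $\sfe$. By \eqref{parts},
$$
\int_\sfe\left[(n-1)vl-\langle\nabla v,\nabla l\rangle\right]dH^{n-1}=0
$$
for every $v\in\Lip$. For $v=2u+l$ this says that $Q_n(u+l)=Q_n(u)$.

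For the converse we use induction on $n$. Let $\mu\in\V_1$, and write functions on $S^0$ as pairs $(a,b)$, the linear ones being $(s,-s)$. Dot product invariance gives $\mu(a,b)=\mu(0,0)+F(a+b)$, where $F(a)=\mu(a,0)-\mu(0,0)$. Lemma \ref{local} with $u=0$, $v=(a,0)$, $w=(0,b)$ gives $F(a+b)=F(a)+F(b)$. Being continuous, $F$ is linear, so $\mu=c_0+c_1I_1$.

Now let $n\ge2$ and $\mu\in\V_n$. By \eqref{trace formula}, $T$ is linear in $\mu$, and on a constant function $s$ we have
$$
TI_n(s)=m,\qquad TQ_n(s)=Q_n(s+h)-Q_n(s)=2(n-1)ms+Q_n(h).
$$
We can therefore choose $c_2$, and then $c_1$, in such a way that $\nu=\mu-c_1I_n-c_2Q_n\in\V_n$ satisfies
\begin{equation}\label{normalisation}
T\nu(0)=T\nu(1)=0.
\end{equation}
By Proposition \ref{trace} and the inductive hypothesis,
$$
T\nu=a_0+a_1I_{n-1}+a_2Q_{n-1}
$$
for some $a_0,a_1,a_2\in\R$. The last term vanishes. For $n=2$ this is because $Q_1=0$. For $n\ge3$ it is because $T\nu$ and $I_{n-1}$ are $b$-continuous, while $Q_{n-1}$ is not, by Lemma \ref{not b}. Now \eqref{normalisation} forces $a_0=a_1=0$, so $T\nu=0$. By \eqref{trace formula} and Proposition \ref{unique}, $\nu$ is a constant $c_0$, and this is \eqref{formula}.
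\end{proof}

\end{document}
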